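# A direct proof that graded coalgebras have all limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Forster and Román proved that the graded coalgebras of an accessible graded monad on a locally presentable category form a complete category. In particular, there is a terminal graded coalgebra. Their proof rests on the theorems that inserters and equifiers of accessible categories are accessible. We give a short proof from the definitions. Every state can be unfolded into a small system, which need not satisfy the coalgebra axioms. Two states with the same unfolding are identified in a pushout, and that pushout satisfies the axioms automatically. So there is only a set of behaviours, and one colimit assembles them into the terminal coalgebra. The same argument, applied to cones, gives all limits.

## 1. The theorem and previous work

Let $(T,\cdot,e)$ be a monoid. A *$T$-graded monad* $M$ on a category $\mathbf C$ consists of endofunctors $M_t$ for $t\in T$ and natural transformations $\eta\colon \mathrm{Id}\to M_e$ and $\mu^{s,t}\colon M_sM_t\to M_{st}$, subject to unit and associativity laws. It is *accessible* if every $M_t$ is accessible.

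A *graded coalgebra* is an object $X$ with morphisms $\gamma^X_t\colon X\to M_tX$ such that

$$
\gamma^X_e=\eta_X,\qquad \gamma^X_{st}=\mu^{s,t}_X\circ M_s(\gamma^X_t)\circ\gamma^X_s\qquad(s,t\in T). \tag{1}
$$

A *homomorphism* is a morphism $h\colon X\to Y$ with $\gamma^Y_t\, h=M_t(h)\,\gamma^X_t$ for all $t$. We compose from right to left. The resulting category is $\mathbf{GCoAlg}(M)$.

**Theorem A** (Di Lavore–Forster–Román [5, Section 4]). *Let $M$ be an accessible graded monad on a locally presentable category. Then $\mathbf{GCoAlg}(M)$ is complete. In particular, it has a terminal object.*

### Known proofs

The proof in [5] presents $\mathbf{GCoAlg}(M)$ as a joint equifier inside an inserter. It cites the accessibility of products, inserters and equifiers [3, 2.67, 2.72, 2.76], proves cocompleteness, and then cites the completeness of locally presentable categories.

The accessibility results carry the difficulty. They go back to Ulmer [13] and are instances of the limit theorem of Makkai and Paré [10, Theorem 5.1.6]. Forsman's recent general treatment of structure maps subject to equations also obtains local presentability from them [6, Section 5].

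The most elementary complete proofs of these results that I know are Positselski's [12]. For inserters, he constructs a chain of compatible approximate structure maps, and then proves filteredness and cofinality statements (4.3–4.5). For equifiers, he constructs a second chain to force the equations (3.2).

Another classical route is the special adjoint functor theorem, as in Barr's work on endofunctors of sets [4]. Here it would require co-wellpoweredness and a generating set of graded coalgebras. On either route, one has to produce enough small coalgebras that satisfy (1).

### What is new

The contribution is a proof of Theorem A, in full generality, that **never constructs small coalgebras satisfying (1)**. We use small systems satisfying no equations. Such a system is a countable coproduct, and no compatibility between its summands has to be arranged. This suffices because the pushout of two graded coalgebras over *any* system is again a graded coalgebra.

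The proof uses no limit theorem for accessible categories, no adjoint functor theorem, no factorization system, no (co)wellpoweredness and no transfinite iteration. It does not use the completeness of locally presentable categories, even for $\mathbf C$. It bypasses, and does not reprove, the intermediate result of [5] that $\mathbf{GCoAlg}(M)$ is locally presentable.

Several ingredients are borrowed.

- Building a terminal coalgebra from states modulo behavioural equivalence goes back to Aczel and Mendler [1].
- The *complexes* below adapt those of Leinster [8] and Karazeris, Matzaris and Velebil [7], who use them to construct terminal coalgebras of a single endofunctor without equations.
- Closure of equationally defined classes under sums and quotients is familiar from covarieties [2].
- The final step uses Paré's observation that a colimit depends only on connected components of comma categories [11], and the standard argument that a colimit of the identity functor is terminal (dual to [9, X.1]).

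We prove what we need of each.

## 2. Preliminaries

Let $\kappa$ be a regular cardinal. A poset is *$\kappa$-directed* if every subset of size $<\kappa$ has an upper bound. An object $A$ is *$\kappa$-presentable* if $\mathbf C(A,-)$ preserves $\kappa$-directed colimits. In particular, every morphism from $A$ to such a colimit factors through one of its stages. A functor is *accessible* if it preserves $\kappa$-directed colimits for some regular $\kappa$, and hence for every larger one.

A locally small category $\mathbf C$ is *locally presentable* if it is cocomplete and satisfies the following for some regular $\kappa$.

> $(\mathrm P_\kappa)$ There is a set $\mathcal G$ of $\kappa$-presentable objects such that every object is a $\kappa$-directed colimit of objects in $\mathcal G$.

We use two textbook facts [3, Chapter 1], and recall their proofs.

**Enlarging $\kappa$.** *If $\lambda\le\kappa$ are regular and $\mathbf C$ is cocomplete, then $(\mathrm P_\lambda)$ implies $(\mathrm P_\kappa)$.*

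Take the colimits of all diagrams in the old set $\mathcal G$ indexed by posets of size $<\kappa$. Up to isomorphism they form a set. They are $\kappa$-presentable, because limits of size $<\kappa$ commute with $\kappa$-directed colimits of sets. Finally, a colimit over a poset $I$ is the $\kappa$-directed colimit of the colimits over the subsets of $I$ of size $<\kappa$.

**Density.** *Assume $(\mathrm P_\kappa)$ and fix objects $X,W$. Suppose that each $x\colon A\to X$ with $A\in\mathcal G$ is assigned a morphism $w_x\colon A\to W$, and that $w_{xu}=w_xu$ for all $u\colon A'\to A$ with $A'\in\mathcal G$. Then there is a unique $w\colon X\to W$ with $wx=w_x$ for all $x$. In particular, the morphisms $x$ are jointly epic.*

Write $X$ as a $\kappa$-directed colimit with injections $c_i\colon X_i\to X$, where $X_i\in\mathcal G$. The $w_{c_i}$ form a cocone, so there is a unique $w$ with $wc_i=w_{c_i}$. Every $x$ factors as $c_iu$, and then $wx=w_{c_i}u=w_x$.

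## 3. Terminal objects in closed classes

To treat coalgebras and cones together, fix a set $K$ and endofunctors $F_k$ of $\mathbf C$ for $k\in K$. A *system* is an object $X$ with arbitrary morphisms $\gamma_k^X\colon X\to F_kX$. A *homomorphism* of systems is a morphism $h\colon X\to Y$ with $\gamma^Y_k\,h=F_k(h)\,\gamma^X_k$ for all $k$.

Call a class $\mathcal V$ of systems *closed* if $Y\in\mathcal V$ whenever there is a set of homomorphisms $X_i\to Y$, with all $X_i\in\mathcal V$, that is jointly epic in $\mathbf C$. We regard $\mathcal V$ as a full subcategory of the category of systems.

**Theorem B.** *If $\mathbf C$ is locally presentable and every $F_k$ is accessible, then every closed class $\mathcal V$ has a terminal object.*

**Proof.** Choose a regular $\kappa>|K|$ so large that every $F_k$ preserves $\kappa$-directed colimits and $(\mathrm P_\kappa)$ holds, with set $\mathcal G$.

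A *state* is a system $X\in\mathcal V$ together with a morphism $x\colon A\to X$ of $\mathbf C$, where $A\in\mathcal G$. Let $\sim$ be the equivalence relation on states generated by $x\sim hx$, for homomorphisms $h$ in $\mathcal V$. Equivalent states have the same domain.

**Step 1. There is only a set of equivalence classes.**

A *complex* is a sequence $A_0,A_1,\dots$ of objects of $\mathcal G$ with arbitrary morphisms

$$a_{n,k}\colon A_n\to F_kA_{n+1}\qquad(n\in\mathbb N,\ k\in K).$$

The complexes form a set. Each defines a system $B=\coprod_n A_n$, with injections $\iota_n$, by

$$\gamma^B_k\,\iota_n=F_k(\iota_{n+1})\,a_{n,k}.$$

We do not require $B$ to lie in $\mathcal V$. Say that the complex *presents* a state $x\colon A_0\to X$ if $x=f\iota_0$ for some homomorphism $f\colon B\to X$.

*(a) Every state is presented by some complex.*

Let $x_0\colon A_0\to X$ be a state, and write $X$ as a $\kappa$-directed colimit in $\mathbf C$ of objects $X_i\in\mathcal G$. Suppose that $x_n\colon A_n\to X$ has been chosen. Each morphism

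$$\gamma^X_kx_n\colon A_n\to F_kX=\operatorname{colim}_iF_kX_i$$

factors through some $F_kX_i$. Since $|K|<\kappa$, one index $i$ works for all $k$. Let $A_{n+1}=X_i$, and let $x_{n+1}\colon A_{n+1}\to X$ be the colimit injection. The factorizations give morphisms $a_{n,k}$ with

$$\gamma^X_k\,x_n=F_k(x_{n+1})\,a_{n,k}.$$

These equations say exactly that $f=[x_n]_n\colon B\to X$ is a homomorphism.

*(b) Two states presented by the same complex are equivalent.*

Let the states be $f\iota_0$ and $g\iota_0$, for homomorphisms $f\colon B\to X$ and $g\colon B\to Y$ with $X,Y\in\mathcal V$. Let $p\colon X\to P$ and $q\colon Y\to P$ be the pushout of $f$ and $g$ in $\mathbf C$. Then

$$F_k(p)\,\gamma^X_k\,f=F_k(pf)\,\gamma^B_k=F_k(qg)\,\gamma^B_k=F_k(q)\,\gamma^Y_k\,g .$$

So there are morphisms $\gamma^P_k\colon P\to F_kP$ making $p$ and $q$ homomorphisms. Since $p$ and $q$ are jointly epic, $P\in\mathcal V$. Therefore

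$$f\iota_0\ \sim\ pf\iota_0=qg\iota_0\ \sim\ g\iota_0 .$$

For each complex that presents a state, choose one such state. By (a) and (b), this gives a set $S$ of states meeting every equivalence class.

**Step 2. Glue the classes together.**

Form a diagram in $\mathbf C$ as follows. It has one vertex for each class $[x]$, carrying the domain $A$ of $x$. For each class $[x]$ and each $u\colon A'\to A$ with $A'\in\mathcal G$, it has an edge $[xu]\to[x]$ carrying $u$. This is well defined because $x\sim y$ implies $xu\sim yu$.

A cocone on this diagram with vertex $W$ is the same as a family $w_x\colon A\to W$, indexed by all states, satisfying

$$w_{xu}=w_xu,\qquad w_{hx}=w_x\quad(h\text{ a homomorphism in }\mathcal V). \tag{2}$$

The diagram is small by Step 1. Let $(z_x\colon A\to Z)$ be its colimit.

For each $X\in\mathcal V$, density and the first equation of (2) give a unique $b_X\colon X\to Z$ with $b_Xx=z_x$ for all states $x$ of $X$. The second equation gives

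$$b_Y\,h=b_X\qquad\text{for every homomorphism }h\colon X\to Y\text{ in }\mathcal V. \tag{3}$$

Fix $k$. The family $w_x=F_k(b_X)\,\gamma^X_k\,x$ also satisfies (2). The first equation is clear, and the second holds because

$$F_k(b_Y)\,\gamma^Y_k\,h=F_k(b_Yh)\,\gamma^X_k=F_k(b_X)\,\gamma^X_k .$$

Hence there is $\gamma^Z_k\colon Z\to F_kZ$ with $\gamma^Z_k\,b_X\,x=F_k(b_X)\,\gamma^X_k\,x$ for all states $x$. This makes $Z$ a system. Every $b_X$ is a homomorphism, since the states of $X$ are jointly epic.

The colimit injections $z_x=b_Xx$ for $x\in S$ are jointly epic. So the corresponding $b_X$ are jointly epic, and $Z\in\mathcal V$.

Taking $h=b_X$ in (3) now gives $b_Zb_X=b_X$ for all $X\in\mathcal V$, whence $b_Z=\mathrm{id}_Z$. By (3) again, every homomorphism $h\colon X\to Z$ in $\mathcal V$ satisfies $h=b_Zh=b_X$. Thus $Z$ is terminal. ∎

## 4. Proof of Theorem A

Let $D\colon J\to\mathbf{GCoAlg}(M)$ be a small diagram, and put $K=T\sqcup\operatorname{ob}J$. For $t\in T$ let $F_t=M_t$. For $j\in\operatorname{ob}J$ let $F_j$ be the constant functor at the carrier of $D_j$. Constant functors preserve directed colimits, so every $F_k$ is accessible.

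A system is now an object $X$ with morphisms $\gamma^X_t\colon X\to M_tX$ and $\pi^X_j\colon X\to D_j$. A homomorphism $h\colon X\to Y$ commutes with the $\gamma_t$ and satisfies $\pi^Y_jh=\pi^X_j$. The category of cones over $D$ is therefore the full subcategory $\mathcal V$ of systems that satisfy (1) and

$$
\gamma_t^{D_j}\,\pi^X_j=M_t(\pi^X_j)\,\gamma^X_t,\qquad D(v)\,\pi^X_j=\pi^X_{j'} \tag{4}
$$

for all $t\in T$, all objects $j$ and all arrows $v\colon j\to j'$ of $J$.

We check that $\mathcal V$ is closed. Each equation in (1) and (4) has the form $l_X=r_X\colon X\to HX$, where $H$ is $M_e$, $M_{st}$ or a constant functor. Both sides are natural in homomorphisms $h\colon X\to Y$ of arbitrary systems:

$$l_Yh=H(h)\,l_X,\qquad r_Yh=H(h)\,r_X.$$

This is immediate for all but two of the sides. For those two we compute

$$
\begin{aligned}
\mu^{s,t}_Y\,M_s(\gamma^Y_t)\,\gamma^Y_s\,h
&=\mu^{s,t}_Y\,M_sM_t(h)\,M_s(\gamma^X_t)\,\gamma^X_s
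=M_{st}(h)\,\mu^{s,t}_X\,M_s(\gamma^X_t)\,\gamma^X_s,\\
M_t(\pi^Y_j)\,\gamma^Y_t\,h
&=M_t(\pi^Y_jh)\,\gamma^X_t=M_t(\pi^X_j)\,\gamma^X_t .
\end{aligned}
$$

Now let $h_i\colon X_i\to Y$ be jointly epic homomorphisms with $X_i\in\mathcal V$. Then

$$l_Yh_i=H(h_i)\,l_{X_i}=H(h_i)\,r_{X_i}=r_Yh_i$$

for all $i$, so $l_Y=r_Y$. Hence $Y\in\mathcal V$.

By Theorem B there is a terminal cone, that is, a limit of $D$. Taking $J$ empty gives the terminal graded coalgebra. ∎

## 5. Remarks

**Where the work is saved.** Presentability of $A$ says two things: a morphism from $A$ to a $\kappa$-directed colimit factors through a stage, and two such factorizations agree at a later stage. The chain constructions in [12] use the second property repeatedly, first to make the approximate structure maps compatible and then to force the equations. Once $\mathcal G$ is fixed, our proof uses only the first.

**The auxiliary systems do violate the axioms.** Take $T$ trivial and $M=\mathrm{Id}$ on sets, so that (1) says $\gamma_e=\mathrm{id}$. The complex in which every $A_n$ is a singleton gives $B=\mathbb N$ with $\gamma^B_e(n)=n+1$. This is not a graded coalgebra. Nevertheless it presents every element of every graded coalgebra, so Step 1(b) correctly shows that there is just one behaviour.

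**Cofree coalgebras.** Fix an object $C$ of $\mathbf C$. Use the functors $M_t$ together with the constant functor at $C$, and impose only (1). Theorem B gives a terminal object among graded coalgebras equipped with a morphism to $C$. So the same argument shows that the forgetful functor $\mathbf{GCoAlg}(M)\to\mathbf C$ has a right adjoint.
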